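\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathbf i}
\newcommand{\tv}{{\textsc{tv}}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[A short proof of cutoff for the lattice free field]{A short proof of cutoff for the Glauber dynamics of the lattice free field}
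\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ganguly and Gheissari showed that the Glauber dynamics of the discrete Gaussian free field on a box of side-length $n$ in $\mathbb Z^2$, started from heights at most $n$, has cutoff at time $\frac{2}{\pi^2}n^2\log n$ with window $O(n^2\log\log n)$. We give a short proof of this theorem. Given the update times the field is Gaussian, and the errors in its mean and in its covariance are both Dirichlet energies of a noiseless dynamics. A single identity, which comes from the analysis of randomized coordinate descent, bounds these energies to the correct order and also yields the lower bound. The proof improves the window to $O(n^2)$ and works in every dimension. With one further estimate it identifies the cutoff profile.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The discrete Gaussian free field (DGFF) is the basic model of a random surface on a lattice. Its heat-bath Glauber dynamics repeatedly replaces the height at a site by the average of the neighboring heights plus a standard Gaussian. This is a lattice version of the stochastic heat equation with additive noise, and a test case for the many surface evolutions that are expected to fluctuate in the same way.

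Started far from equilibrium, the surface flattens according to the heat equation. A finer question is when its law becomes close to equilibrium in total variation, and whether this happens abruptly, that is, whether there is \emph{cutoff}. For random curves this is by now well understood. The first cutoff result for a two-dimensional surface is due to Ganguly and Gheissari~\cite{GG}, who treated the DGFF through a backwards random walk representation, a two-stage coupling, and a multi-scale analysis of a supermartingale.

The purpose of this paper is to prove their theorem by a direct second moment computation. The complete proof is in Sections~\ref{sec:representation}--\ref{sec:mixing}. Its only outside inputs are the spectrum of the Laplacian on a box, the formula for the relative entropy of two Gaussians, and Pinsker's inequality.

\subsection{Main result}
Fix $d\ge1$ and let $\Lambda_n=\{1,\dots,n-1\}^d$. Functions on $\Lambda_n$ are extended by zero to $\mathbb Z^d$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the inner product and norm of $\ell^2(\Lambda_n)$. Define the Dirichlet Laplacian and the \emph{energy} by
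\[
(Lf)(x)=f(x)-\frac1{2d}\sum_{y\sim x}f(y)\,,\qquad
\cE(f)=\langle f,Lf\rangle=\frac1{2d}\sum_{\{x,y\}:\,x\sim y}(f(x)-f(y))^2\,.
\]
The DGFF with zero boundary conditions is the measure $\pi_n$ on $\R^{\Lambda_n}$ with density proportional to $e^{-\cE/2}$. Equivalently, $\pi_n=\cN(0,G)$ with $G=L^{-1}$.

In the Glauber dynamics $(h_t)_{t\ge0}$, each site carries a rate-one Poisson clock. When the clock at $x$ rings, the height at $x$ becomes the average of the $2d$ neighboring heights plus an independent standard Gaussian. Write $P_t\delta_g$ for the law of $h_t$ when $h_0=g$, and set
\[
d^{(n)}_\tv(t;a)=\sup_{\|g\|_\infty\le a}\|P_t\delta_g-\pi_n\|_\tv\,,\qquad d^{(n)}_\tv(t)=d^{(n)}_\tv(t;n)\,.
\]
For $d=2$, this is the setting of~\cite{GG}.

\begin{definition}
There is cutoff at time $t_n$ with window $w_n=o(t_n)$ if
\[
\lim_{s\to\infty}\liminf_{n\to\infty}d^{(n)}_\tv(t_n-sw_n)=1\qquad\text{and}\qquad
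\lim_{s\to\infty}\limsup_{n\to\infty}d^{(n)}_\tv(t_n+sw_n)=0\,.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $t_\star=\frac{d}{\pi^2}n^2\log n$. For every $s>0$,
\[
\limsup_{n\to\infty}d^{(n)}_\tv(t_\star+sn^2)\le 10\,e^{-\pi^2s/2}\,,\qquad
\liminf_{n\to\infty}d^{(n)}_\tv(t_\star-sn^2)\ge 1-2^{d+1}e^{-\pi^2s}\,.
\]
In particular, the Glauber dynamics has cutoff at $t_\star$ with window $n^2$.
\end{theorem}

Since $d^{(n)}_\tv(t)$ is non-increasing in $t$, cutoff with window $n^2$ implies cutoff with window $n^2\log\log n$. The case $d=2$ therefore contains the main theorem of~\cite[Theorem~1.2]{GG}. For $d\ge3$, the location $t_\star$ is the one predicted in~\cite[Remark~1.7]{GG}.

The same method gives the shape of the transition, for a range of initial heights. This second result is not used in the proof of Theorem~\ref{thm:main}. Let $\sigma_n^2=n^{-d}\tr G$, which is $O(n)$ if $d=1$, $O(\log n)$ if $d=2$, and $O(1)$ if $d\ge3$.

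\begin{theorem}\label{thm:profile}
Suppose that $a_n/\sigma_n\to\infty$ and $\log a_n=o(n^2)$; for instance, $a_n=n$. Let $t_\star(a_n)=\frac2{\pi^2}n^2\log(a_nn^{d/2-1})$. For every $s\in\R$,
\[
\lim_{n\to\infty}d^{(n)}_\tv\big(t_\star(a_n)+sn^2;a_n\big)=\erf\Big(\frac\pi4\Big(\frac8{\pi^2}\Big)^{d/2}e^{-\pi^2s/2}\Big)\,.
\]
\end{theorem}

For $d=2$ the limit is $\erf(\frac2\pi e^{-\pi^2s/2})$. This expression was obtained as a lower bound in~\cite[Theorem~1.4]{GG}, where the matching upper bound was left open.

\begin{remark}
Subtracting the harmonic extension of the boundary data turns the dynamics with any Dirichlet boundary condition into the one above. Both theorems thus hold for arbitrary boundary data, with initial heights measured from that harmonic extension.
\end{remark}

\subsection{Related work}
In one dimension, Wilson~\cite{Wilson} used the first Fourier mode to find the order $n^2\log n$ of the mixing time of lattice paths, and our lower bound uses his test function. Cutoff was proved by Lacoin~\cite{Lacoin} for these paths, and by Caputo, Labb\'e and Lacoin~\cite{CLL} for gradient interfaces with convex potential, including the one-dimensional DGFF. The coupling of~\cite{GG} builds on the latter work.

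Two ingredients of our argument already appear in~\cite{GG}. One is the Gaussian law of the field given the clocks (Lemma~\ref{lem:gaussian} below; see~\cite[Section~3]{GG}). The other is the suggestion in~\cite[Remark~1.6]{GG} to bound the total variation distance by the energy of the conditional mean. That route was not pursued there because the conditional mean may oscillate. Bristiel~\cite{Bristiel} recently carried it out for superharmonic initial data, which enjoy an additional monotonicity, using the random walk representation and a separate analysis of the covariance. He obtains an error function profile for the worst superharmonic initial condition of a given energy, on a large class of graphs including boxes in $d\ge3$. In Theorem~\ref{thm:main} the initial surface is arbitrary within the height constraint.

The conditional mean evolves by a process known under several names. As the smoothing process it was studied by Banerjee and Burdzy~\cite{BB}, who showed that its energy is monotone and found sharp decay rates on the torus from a point mass by a renewal argument. As the asynchronous DeGroot dynamics it was studied by Elboim, Peres and Peretz~\cite{EPP}. It is also randomized coordinate descent for the function $\cE$, in line with the classical analogy between Gaussian Gibbs samplers and the Gauss--Seidel method (see~\cite{Amit,FP}, and~\cite{ALZ} for log-concave targets).

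Our Lyapunov function is taken from this last point of view. It is the quadratic case of the one introduced by Nesterov~\cite[Theorem~5]{Nesterov}; see also Lu and Xiao~\cite[Theorem~1]{LX}. The bound~\eqref{eq:Phi-decay} below is the continuous-time form of their estimate, and we pass from it to~\eqref{eq:energy-decay} by the averaging step they use for sublinear rates. The contribution of this paper is the observation that these estimates are sharp enough for cutoff, and that they control the mean, the covariance and the lower bound all at once. We prove both estimates below.

\subsection{Idea of the proof}
Let $\lambda\sim\pi^2/(2n^2)$ be the smallest eigenvalue of $L$.

\subsubsection{Reduction to the noiseless dynamics}
Given the clocks, $h_t=M_tg+W_t$, where the matrix $M_t$ performs the averaging steps and $W_t$ is a centered Gaussian vector. If $\xi\sim\pi_n$ is independent of the dynamics, then $M_t\xi+W_t$ is exactly in equilibrium. So the error in the mean of $h_t$ is $M_tg$, and the deficit in its covariance is the covariance of $M_t\xi$. Pinsker's inequality bounds the squared distance to equilibrium in terms of the expected energies of these two vectors.

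\subsubsection{A Lyapunov function}
Averaging $f$ at $x$ lowers its energy by $(Lf)(x)^2$. By itself this gives decay at rate $\lambda$, while we need $2\lambda$. The same step changes $\|f\|^2$ by $-2f(x)(Lf)(x)+(Lf)(x)^2$. The squares cancel in the sum $\|f\|^2+\cE(f)$, whose drift is therefore exactly $-2\cE(f)$. This gives the rate $2\lambda$ up to a negligible error. Since the energy is monotone, it is at most its average over the preceding $1/(2\lambda)$ units of time, and this gains a prefactor of order $\lambda$. The outcome is, essentially,
\[
\E[\cE(M_tg)]\lesssim\lambda e^{-2\lambda t}\|g\|^2\,,
\]
whose right-hand side is of order one at $t_\star$ when $\|g\|^2\asymp n^{d+2}$.

\subsubsection{The lower bound}
If $g$ is a multiple of the first eigenfunction, the Lyapunov bound on the second moment of $M_tg$ matches the square of its mean. The clocks then add almost no variance to the first Fourier mode, and Chebyshev's inequality applies.

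\subsection{Related questions}
Propositions~\ref{prop:tv} and~\ref{prop:decay} use only that $L$ is symmetric and positive definite with unit diagonal. After rescaling coordinates, they apply to the Gibbs sampler of any non-degenerate Gaussian vector. The linearity of the updates is essential, and we do not know a substitute for Proposition~\ref{prop:tv} for non-quadratic potentials or integer-valued heights.

\section{A linear representation of the DGFF evolution}\label{sec:representation}
In this section we bound the distance to equilibrium in terms of the dynamics with the noise removed. We first fix notation for the spectrum of $L$ (see Appendix~\ref{sec:appendix}). The eigenvalues lie in $(0,2)$, and the smallest one and its unit eigenvector are
\begin{equation}\label{eq:spectrum}
\lambda=1-\cos\frac\pi n=\frac{\pi^2}{2n^2}+O(n^{-4})\,,\qquad
\varphi(x)=\Big(\frac2n\Big)^{d/2}\prod_{j=1}^d\sin\frac{\pi x_j}n\,.
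\end{equation}
Thus $\lambda\|f\|^2\le\cE(f)\le2\|f\|^2$. We write $F(f)=\langle\varphi,f\rangle$ for the first Fourier mode. Asymptotic notation refers to $n\to\infty$ with $d$ and $s$ fixed.

\subsection{Gaussianity given the clocks}
Let $\one_x$ be the indicator of the site $x$, and let
\[
A_xf=f-(Lf)(x)\one_x
\]
be the linear map that replaces $f(x)$ by the average over the neighbors of $x$. An update at $x$ sends $h$ to $A_xh+Z\one_x$, with $Z$ a fresh standard Gaussian. Let $\cP$ be the collection of clock rings. If the rings up to time $t$ occur at $x_1,\dots,x_k$, in this order, set $M_t=A_{x_k}\cdots A_{x_1}$. Throughout, $\xi\sim\pi_n$ is independent of the clocks and of the noise.

\begin{lemma}\label{lem:gaussian}
If $h_0=g$, then given $\cP$ the law of $h_t$ is $\cN(M_tg,\,G-M_tGM_t^{\mathsf T})$.
\end{lemma}

\begin{proof}
By linearity $h_t=M_th_0+W_t$, where $W_t$ is the dynamics started from $0$. Given $\cP$, the vector $W_t$ is a centered Gaussian. An update at $x$ resamples $h(x)$ from its conditional law under $\pi_n$, so every fixed sequence of updates preserves $\pi_n$. Hence, given $\cP$, the sum of independent vectors $M_t\xi+W_t$ has covariance $G$. The covariance of $W_t$ is therefore $G-M_tGM_t^{\mathsf T}$.
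\end{proof}

\subsection{From total variation to energy}
Theorem~\ref{thm:main} needs only the case $m=0$ of the next bound.

\begin{proposition}\label{prop:tv}
For all $g,m\in\R^{\Lambda_n}$ and $t\ge0$,
\[
\|P_t\delta_g-\cN(m,G)\|_\tv^2\le2\,\E[\cE(M_tg-m)]+2\,\E[\cE(M_t\xi)]\,.
\]
\end{proposition}

\begin{proof}
Condition on $\cP$. The bijection $f\mapsto L^{1/2}(f-m)$ sends $\cN(m,G)$ to $\cN(0,I)$. By Lemma~\ref{lem:gaussian}, it sends the conditional law of $h_t$ to $\cN(v,I-B)$, where $v=L^{1/2}(M_tg-m)$ and $B$ is the conditional covariance matrix of $L^{1/2}M_t\xi$. In particular,
\[
\|v\|^2=\cE(M_tg-m)\,,\qquad \tr B=\E[\cE(M_t\xi)\mid\cP]\,.
\]
We claim that
\begin{equation}\label{eq:gaussian-tv}
\|\cN(v,I-B)-\cN(0,I)\|_\tv^2\le2\|v\|^2+2\tr B\,.
\end{equation}
This is trivial if $\tr B\ge\frac12$. Otherwise the eigenvalues $b_i$ of $B$ lie in $[0,\frac12)$, so that $-\log(1-b_i)\le2b_i$. The relative entropy of $\cN(v,I-B)$ with respect to $\cN(0,I)$ is then
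\[
H=\frac12\Big(\|v\|^2+\sum_i\big(-b_i-\log(1-b_i)\big)\Big)\le\frac12\big(\|v\|^2+\tr B\big)\,,
\]
and Pinsker's inequality $\|\cdot\|_\tv^2\le H/2$ gives~\eqref{eq:gaussian-tv}. Now average over $\cP$, using that the squared total variation distance to a fixed measure is convex.
\end{proof}

\section{Exponential decay rate of the energy}\label{sec:decay}
We now estimate the two terms in Proposition~\ref{prop:tv}. Define
\[
\Phi(f)=\|f\|^2+\cE(f)\,,\qquad\gamma=\frac\lambda{1+\lambda}=\frac{\pi^2}{2n^2}+O(n^{-4})\,,
\]
so that $\gamma\Phi(f)\le\cE(f)$ and $\Phi(f)\le3\|f\|^2$.

The process $u_t=M_tg$ jumps from $f$ to $A_xf$ at rate one for each $x$, and $\|u_t\|_\infty\le\|g\|_\infty$. Hence, for every continuous $Q:\R^{\Lambda_n}\to\R$,
\begin{equation}\label{eq:generator}
\frac{d}{dt}\E[Q(u_t)]=\E\Big[\sum_{x\in\Lambda_n}\big(Q(A_xu_t)-Q(u_t)\big)\Big]\,.
\end{equation}
For $Q=F$ the sum equals $-\langle\varphi,Lu_t\rangle=-\lambda F(u_t)$, and so
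\begin{equation}\label{eq:mean}
\E[F(M_tg)]=e^{-\lambda t}F(g)\,.
\end{equation}

\begin{proposition}\label{prop:decay}
For every $g\in\R^{\Lambda_n}$,
\begin{align}
\E[\Phi(M_tg)]&\le e^{-2\gamma t}\,\Phi(g)&&\text{for all }t\ge0\,,\label{eq:Phi-decay}\\
\E[\cE(M_tg)]&\le\gamma\,e^{1-2\gamma t}\,\Phi(g)&&\text{for all }t\ge1/(2\gamma)\,.\label{eq:energy-decay}
\end{align}
\end{proposition}

\begin{proof}
Expanding the squares and using $L(x,x)=1$,
\begin{align}
\cE(A_xf)-\cE(f)&=-(Lf)(x)^2\,,\label{eq:one-step}\\
\|A_xf\|^2-\|f\|^2&=(Lf)(x)^2-2f(x)(Lf)(x)\,.\nonumber
\end{align}
Adding the two lines and summing over $x$ gives
\begin{equation}\label{eq:identity}
\sum_{x\in\Lambda_n}\big(\Phi(A_xf)-\Phi(f)\big)=-2\,\cE(f)\,.
\end{equation}
By~\eqref{eq:generator}, the function $\psi(t)=\E[\Phi(u_t)]$ satisfies $\psi'(t)=-2\,\E[\cE(u_t)]\le-2\gamma\psi(t)$. This proves~\eqref{eq:Phi-decay}. By~\eqref{eq:one-step}, $\cE(u_t)$ is non-increasing in $t$, so for $0\le r\le t$,
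\begin{equation}\label{eq:averaging}
2r\,\E[\cE(u_t)]\le2\int_{t-r}^t\E[\cE(u_q)]\,dq=\psi(t-r)-\psi(t)\,.
\end{equation}
Taking $r=1/(2\gamma)$ and bounding $\psi(t-r)$ by~\eqref{eq:Phi-decay} yields~\eqref{eq:energy-decay}.
\end{proof}

\section{Proof of the mixing time bounds}\label{sec:mixing}
Both halves of Theorem~\ref{thm:main} now follow. We use that for fixed $s\in\R$ and $t=t_\star+sn^2$,
\begin{equation}\label{eq:asymptotics}
n^de^{-2\lambda t}\to e^{-\pi^2s}\qquad\text{and}\qquad n^de^{-2\gamma t}\to e^{-\pi^2s}\,,
\end{equation}
since $\lambda$ and $\gamma$ are both $\pi^2/(2n^2)+O(n^{-4})$.

\subsection{Upper bound on the mixing time}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}: upper bound}}]
Apply Proposition~\ref{prop:tv} with $m=0$, and then~\eqref{eq:energy-decay} to $g$ and, conditionally, to $\xi$. For $t\ge1/(2\gamma)$ this gives
\begin{equation}\label{eq:upper}
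\|P_t\delta_g-\pi_n\|_\tv^2\le2\gamma\,e^{1-2\gamma t}\big(\Phi(g)+\E[\Phi(\xi)]\big)\,.
\end{equation}
If $\|g\|_\infty\le n$, then $\Phi(g)\le3n^{d+2}$. Also $\E[\Phi(\xi)]\le\E[\cE(\xi)]/\gamma=|\Lambda_n|/\gamma\le n^d/\gamma$. At $t=t_\star+sn^2$ we conclude from~\eqref{eq:asymptotics} that
\[
d^{(n)}_\tv(t)^2\le2e\,(3\gamma n^2+1)\,n^de^{-2\gamma t}\longrightarrow e\,(3\pi^2+2)\,e^{-\pi^2s}\le100\,e^{-\pi^2s}\,.\qedhere
\]
\end{proof}

\subsection{Lower bound on the mixing time}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}: lower bound}}]
Let $t=t_\star-sn^2$ and start from $g=n(n/2)^{d/2}\varphi$, which has $\|g\|_\infty\le n$. By Lemma~\ref{lem:gaussian} and~\eqref{eq:mean}, the mean of $F(h_t)$ is $\mu=e^{-\lambda t}\|g\|$. By~\eqref{eq:asymptotics},
\[
\lambda\mu^2\longrightarrow2^{-d-1}\pi^2e^{\pi^2s}\,.
\]
Given $\cP$, the variable $F(h_t)$ has mean $F(M_tg)$ and variance at most $\langle\varphi,G\varphi\rangle=1/\lambda$. Moreover, by~\eqref{eq:Phi-decay} and~\eqref{eq:asymptotics},
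\[
\E[F(M_tg)^2]\le\E[\Phi(M_tg)]\le e^{-2\gamma t}(1+\lambda)\|g\|^2=(1+o(1))\mu^2\,.
\]
Hence $\var F(h_t)\le1/\lambda+o(\mu^2)$. Under $\pi_n$, the function $F$ has mean $0$ and variance $1/\lambda$. Two applications of Chebyshev's inequality give
\[
d^{(n)}_\tv(t)\ge\P\big(F(h_t)>\mu/2\big)-\pi_n\big(F>\mu/2\big)\ge1-\frac8{\lambda\mu^2}-o(1)\,.
\]
The right-hand side tends to $1-2^{d+4}\pi^{-2}e^{-\pi^2s}\ge1-2^{d+1}e^{-\pi^2s}$.
\end{proof}

\begin{remark}
Let $d=2$, and consider initial heights at most $a_n\ge1$ with $\log a_n=o(n^2)$. Since $\E[\Phi(\xi)]\le3\tr G=O(n^2\log n)$, the bound~\eqref{eq:upper} shows that the mixing time is at most $\frac1{\pi^2}n^2\log(a_n^2+\log n)+O(n^2)$. The lower bound argument with $g=a_n(n/2)\varphi$ shows that it is at least $\frac2{\pi^2}n^2\log a_n-O(n^2)$. This recovers~\cite[Remark~1.3]{GG} in this range of $a_n$.
\end{remark}

\section{The cutoff profile}\label{sec:profile}
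The proof of Theorem~\ref{thm:main} is complete. To prove Theorem~\ref{thm:profile}, we refine Proposition~\ref{prop:decay} by showing that $M_tg$ is close in energy to a deterministic multiple of $\varphi$.

\begin{proposition}\label{prop:concentration}
Suppose $t=t_n$ satisfies $\lambda t\to\infty$ and $\lambda^2t\to0$, and let $m=e^{-\lambda t}F(g)\varphi$. Then, uniformly over $g\neq0$,
\[
\E[\cE(M_tg-m)]=o\big(\lambda e^{-2\lambda t}\|g\|^2\big)\,.
\]
\end{proposition}

\begin{proof}
Normalize $\|g\|=1$, and let $u_r=M_rg$ and $\psi(r)=\E[\Phi(u_r)]$. All error terms below are uniform in $g$.

We first bound the second moment of $F(u_r)$. Let $\epsilon=(2/n)^d\ge\|\varphi\|_\infty^2$. Since $F(A_xf)=F(f)-\varphi(x)(Lf)(x)$,
\[
\sum_x\big(F(A_xf)^2-F(f)^2\big)\le-2\lambda F(f)^2+\epsilon\|Lf\|^2\,.
\]
Set $\Psi=F^2+\epsilon(\Phi+\cE)$. By~\eqref{eq:one-step}, \eqref{eq:identity} and the inequality $\Phi+\cE\le(2+1/\lambda)\cE$,
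\[
\sum_x\big(\Psi(A_xf)-\Psi(f)\big)\le-2\lambda F(f)^2-2\epsilon\,\cE(f)\le-\frac{2\lambda}{1+2\lambda}\Psi(f)\,.
\]
As $\Psi(g)\le F(g)^2+5\epsilon$, it follows from~\eqref{eq:generator} that for all $r\le t$,
\begin{equation}\label{eq:first-mode}
\E[F(u_r)^2]\le Ke^{-2\lambda r}\,,\qquad\text{where}\quad K=e^{4\lambda^2t}\big(F(g)^2+5\epsilon\big)=F(g)^2+o(1)\,.
\end{equation}

Next we show that the other modes contribute little to $\psi$. Let $\lambda'$ be the second smallest eigenvalue of $L$ and $\kappa=\lambda'/(1+\lambda')$. By Fact~\ref{fact:spectral}, $\kappa\sim(1+3/d)\lambda$. On the orthogonal complement of $\varphi$ we have $\cE\ge\kappa\Phi$. Decomposing $f$ accordingly,
\[
\cE(f)\ge\kappa\Phi(f)-\beta F(f)^2\,,\qquad\text{where}\quad\beta=\kappa(1+\lambda)-\lambda\sim\kappa-\lambda\,.
\]
With~\eqref{eq:identity} and~\eqref{eq:first-mode}, this gives $\psi'(r)\le-2\kappa\psi(r)+2\beta Ke^{-2\lambda r}$ on $[0,t]$ for large $n$. Integrating, and using $(\kappa-\lambda)t\to\infty$, we find that uniformly over $r\in[t/2,t]$,
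\[
\psi(r)\le3e^{-2\kappa r}+\frac{\beta K}{\kappa-\lambda}e^{-2\lambda r}=\big(F(g)^2+o(1)\big)e^{-2\lambda r}\,.
\]

In the other direction, $\psi(t)\ge\E[F(u_t)]^2=F(g)^2e^{-2\lambda t}$ by~\eqref{eq:mean}. Thus~\eqref{eq:averaging} with $r=\delta/\lambda$ shows that for each fixed $\delta>0$,
\[
\E[\cE(u_t)]\le\lambda e^{-2\lambda t}\Big(\frac{e^{2\delta}-1}{2\delta}F(g)^2+o(1)\Big)\,.
\]
Finally, expanding the square and using~\eqref{eq:mean} once more,
\[
\E[\cE(u_t-m)]=\E[\cE(u_t)]-\lambda e^{-2\lambda t}F(g)^2\,.
\]
Since $F(g)^2\le1$, the claim follows by letting $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:profile}}}]
Let $t=t_\star(a_n)+sn^2$. Since $\sigma_n^2\ge n^{-d}/\lambda$, the assumption $a_n/\sigma_n\to\infty$ gives $a_nn^{d/2-1}\to\infty$, and hence $\lambda t\to\infty$. The assumption $\log a_n=o(n^2)$ gives $\lambda^2t\to0$. Consequently,
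\begin{equation}\label{eq:profile-scale}
\gamma e^{-2\gamma t}a_n^2n^d\sim\lambda e^{-2\lambda t}a_n^2n^d\longrightarrow\frac{\pi^2}2e^{-\pi^2s}\,.
\end{equation}
Let $\|g\|_\infty\le a_n$, and apply Proposition~\ref{prop:tv} with $m=e^{-\lambda t}F(g)\varphi$. The first term there is $o(1)$ by Proposition~\ref{prop:concentration} and~\eqref{eq:profile-scale}. The second is $O(\sigma_n^2/a_n^2)=o(1)$ by~\eqref{eq:energy-decay}, \eqref{eq:profile-scale} and $\E[\Phi(\xi)]\le3n^d\sigma_n^2$. So, uniformly in $g$,
\[
\|P_t\delta_g-\pi_n\|_\tv=\|\cN(m,G)-\cN(0,G)\|_\tv+o(1)=\erf\big(\sqrt{\cE(m)/8}\,\big)+o(1)\,.
\]
The last equality holds because, after applying $L^{1/2}$, we are comparing two standard Gaussian vectors whose means are at distance $\sqrt{\cE(m)}$. As $\varphi>0$, the quantity $\cE(m)=\lambda e^{-2\lambda t}F(g)^2$ is largest for $g\equiv a_n$. By Fact~\ref{fact:spectral} and~\eqref{eq:profile-scale}, its maximum tends to $\frac{\pi^2}2(8/\pi^2)^de^{-\pi^2s}$, which gives the stated limit.
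\end{proof}

\appendix
\section{Standard facts on the spectrum of the Laplacian}\label{sec:appendix}
For $\ii\in\{1,\dots,n-1\}^d$, let
\[
\varphi_\ii(x)=\Big(\frac2n\Big)^{d/2}\prod_{j=1}^d\sin\frac{\pi i_jx_j}n\,,\qquad
\lambda_\ii=\frac1d\sum_{j=1}^d\Big(1-\cos\frac{\pi i_j}n\Big)\,.
\]
The $\varphi_\ii$ form the orthonormal discrete sine basis of $\ell^2(\Lambda_n)$, and they vanish on the boundary of the box. The identity $\sin(\alpha+\theta)+\sin(\alpha-\theta)=2\sin\alpha\cos\theta$ gives $L\varphi_\ii=\lambda_\ii\varphi_\ii$. Taking $\ii=(1,\dots,1)$ gives~\eqref{eq:spectrum}. The following consequences are not needed for Theorem~\ref{thm:main}.

\begin{fact}\label{fact:spectral}
The second smallest eigenvalue of $L$ satisfies $\lambda'\sim(1+3/d)\lambda$, and $(\sum_x\varphi(x))^2\sim(8n/\pi^2)^d$. Moreover, $\sigma_n^2$ is $O(n)$ if $d=1$, $O(\log n)$ if $d=2$, and $O(1)$ if $d\ge3$.
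\end{fact}

\begin{proof}
The eigenvalue $\lambda'$ corresponds to $\ii=(2,1,\dots,1)$, and $1-\cos(2\pi/n)\sim4\lambda$. The second claim follows from $\sum_{k=1}^{n-1}\sin(\pi k/n)\sim2n/\pi$. For the last, $1-\cos\theta\ge2\theta^2/\pi^2$ on $[0,\pi]$, so that $\sigma_n^2=n^{-d}\sum_\ii\lambda_\ii^{-1}\le\frac d2n^{2-d}\sum_\ii|\ii|^{-2}$.
\end{proof}

\end{document}
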